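\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Renormalized dephasing by slowly varying random potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conductivity $\sigma$ of a two-dimensional system in random potentials
oscillating at a low frequency $\omega$ is calculated to two-loop order, and the
logarithms are summed by the renormalization group. With $G=\pi h\sigma/e^2$ we
obtain $\frac23\ln(\omega/\omega_*)=G+\frac53\ln G-c/G+O(G^{-2})$, where
$c\approx-1.12$, so that the slope $d\sigma/d\ln\omega$ is a universal function
of $\sigma$ which reaches $\frac{2}{3\pi}\frac{e^2}{h}$ only for $G\to\infty$.
The corresponding laws for the unitary and symplectic classes are also derived.
\end{abstract}
\maketitle

%*******************************************************************************
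%     Introduction
%*******************************************************************************
Electrons in a disordered film diffuse more slowly than classical kinetics
predicts, because a closed path interferes with its time
reverse~\cite{abrahams,gorkov}. The higher orders of this weak localization
effect are organized by the nonlinear $\sigma$ model~\cite{sigma}. Its
renormalization gives both the scale dependence of the conductance and the
multifractal fluctuations of the wave functions~\cite{wegner80,evers}. In an
infinite sample, the scale at which the renormalization stops is set by
dephasing.

A simple source of dephasing is a slow motion of the random potential itself.
Golubentsev showed that it damps the interference on a loop of duration $s$ by
$\exp[-(s/\tau_\phi)^3]$~\cite{golubentsev}. Nakanishi, Ohtsuki and
Kawarabayashi simulated site energies oscillating at a frequency
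$\omega$~\cite{nok}. They concluded that the conductivity grows as
$A(e^2/h)\ln\omega$ with $A=2/3\pi$ for any disorder strength, in accord with
$\tau_\phi\propto\omega^{-2/3}$. The simulation was later extended to spin-orbit
scattering~\cite{no}, and the damping by moving scatterers has been inserted into
the self-consistent theory of localization~\cite{kogan}. These treatments use the
dephasing time of the lowest order. Higher loops have been calculated for the
energy absorption of a driven random matrix~\cite{skvortsov,higher}, where there
is no spatial diffusion. It is also known that multifractality changes inelastic
rates due to phonons and interactions~\cite{inelastic}, and the parametric motion
of levels~\cite{chalker}.

In this paper, we calculate the complete two-loop conductivity of the model of
Ref.~\cite{nok}, including its finite part. We find that the dephasing rate is
itself renormalized, with the multifractal exponent $\Delta_2$. Combining the two
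results gives the first two corrections to the slope $A$, with no adjustable
parameter. We work in the perturbation theory of the $\sigma$ model and use its
published renormalization group functions, which are stated where needed.

%*******************************************************************************
%     Model & Method
%*******************************************************************************
The Hamiltonian on the square lattice is
\begin{equation}
H(t)=-V\sum_{\langle{\bf r},{\bf r}'\rangle}c^\dagger_{\bf r}c_{{\bf r}'}
+\sum_{\bf r}u_{\bf r}\cos(\omega t+\theta_{\bf r})\,c^\dagger_{\bf r}c_{\bf r},
\end{equation}
with independent $u_{\bf r}$ and $\theta_{\bf r}$, uniform in $[-W/2,W/2]$ and
$[-\pi,\pi]$. We set $\hbar$ and the lattice constant to unity. The Fermi energy
$E_F$ lies away from the center and the edges of the band, $\nu$ is the density
of states per spin, and $\tau$ is the elastic time. The diffusion constant $D$ in
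$d$ dimensions is defined from the averaged second moment of a wave packet,
\begin{equation}
\int_0^\infty dt\,e^{-\Omega t}\,\overline{\langle r^2(t)\rangle}
=\frac{2dD}{\Omega^2},\qquad \omega\ll\Omega\ll\tau_\phi^{-1}.
\label{window}
\end{equation}
This window is wide at low frequency, since
$\omega\tau_\phi\sim(\omega\tau)^{1/3}$, and heating is negligible within it. In
two dimensions $\sigma=2e^2\nu D$, and we use
\begin{equation}
G=\pi h\sigma/e^2=4\pi^2\nu D .
\end{equation}

To average over the disorder, we write the retarded and advanced propagators as
Gaussian integrals over $n\to0$ replicas of complex fields. Their real and
imaginary parts form a real vector $\phi_{\bf r}$, with time counted as one of
its indices. The weight is
$\exp\{\frac i2\phi^T\Lambda[{\cal E}+E_F-H(\hat t)+\frac i2\Omega\Lambda]\phi\}$.
Here $\Lambda=\pm1$ in the retarded and advanced sectors, and $\hat t$ multiplies
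by the time. The symmetric operator ${\cal E}$ represents $i\partial_t$ on the
real and imaginary parts.

The average over $\theta_{\bf r}$ gives the Bessel function
$J_0(\frac12u_{\bf r}|\phi_{\bf r}^T\Lambda e^{i\omega\hat t}\phi_{\bf r}|)$ on
each site. With $\rho_k=\phi_{\bf r}^T\Lambda\hat t^{\,k}\phi_{\bf r}$,
\begin{equation}
|\phi_{\bf r}^T\Lambda e^{i\omega\hat t}\phi_{\bf r}|^2
=\rho_0^2+\omega^2(\rho_1^2-\rho_0\rho_2)+O(\omega^4).
\label{expand}
\end{equation}
The first term gives the static problem. The usual reduction to soft
modes~\cite{sigma,evers} replaces a contraction of $\phi\phi^T\Lambda$ by
$\pi\nu Q$, where $Q^2=1$ and $\Tr Q=0$. Applying it to the second term, we
obtain the action
\begin{align}
S&=\frac1{8\lambda}\int d^dr\left\{-D_0\Tr(\nabla Q)^2-4i\Tr{\cal E}Q
+2\Omega\Tr\Lambda Q+\kappa_0{\cal O}\right\},\label{action}\\
{\cal O}&=\Tr[\hat t,Q]^2+\chi(\Tr\hat tQ)^2,\qquad \chi=1,\label{operator}
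\end{align}
with $\lambda=1/\pi\nu$. In the Born approximation $\kappa_0=\omega^2/2\tau$. The
first term of ${\cal O}$ appears also for a driven random
matrix~\cite{skvortsov}. The second comes from the long-wavelength part of the
potential.

The form of ${\cal O}$ does not depend on the Born approximation. The product of
four fields on one site is totally symmetric in its indices, which fixes
$\chi=1$. The only other nonconstant term of this order without gradients,
$\Tr\hat t^2Q$, is forbidden by invariance under $\hat t\to\hat t+{\rm const}$.
Thus the microscopic details enter only through $\nu$, $D_0$ and the ratio
$\kappa_0/\omega^2$. The terms omitted from Eq.~(\ref{action}) are smaller by
powers of $\tau/\tau_\phi$. We keep $\chi$ as a symbol for later use.

We take $d=2-2\epsilon$, choose units in which $D_0=1$, and parametrize
\begin{equation}
Q=\begin{pmatrix}1+\frac12vv^T&w\\-w^T&-1-\frac12v^Tv\end{pmatrix},
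\qquad w=v\left(1+\tfrac14v^Tv\right)^{1/2},
\end{equation}
with real $v$. The Jacobian does not contribute in dimensional regularization.
The terms of $S$ linear in $Q$ are exactly quadratic in $v$, and
\begin{equation}
S_2=\frac1{4\lambda}\int\tr v^T\left(-\nabla^2v+\Omega v-i[{\cal E},v]
+\kappa_0[\hat t,[\hat t,v]]\right).
\label{S2}
\end{equation}
For the quartic terms, it is convenient to regard
$i\sqrt{\kappa_0}\,[\hat t,\,\cdot\,]$ as one more component of $\nabla$. The
gradient term then gives the vertex
$\frac12k_4^2-\frac14(k_1+k_2)^2-\frac14(k_2+k_3)^2$ with $\sum k_i=0$. After
symmetrization,
\begin{equation}
S_4=\frac1{32\lambda}\int\left\{(k_1\cdot k_3+k_2\cdot k_4)
\tr v_1v_2^Tv_3v_4^T+\chi\kappa_0\left(\tr v^T[\hat t,v]\right)^2\right\}.
\label{S4}
\end{equation}
The extra component of $k_i$ is $\sqrt{\kappa_0}$ times the difference between
the left and right time indices of the $i$th factor.

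The Kubo formula for $D$ is the response to a constant source, introduced by
$\partial_xQ\to\partial_xQ+[B,Q]$. Here
$B=\left(\begin{smallmatrix}0&b\\b^T&0\end{smallmatrix}\right)$, and $b$ acts on
replica indices only. Dropping total derivatives, and keeping the term linear in
$b$ to cubic order in $v$, we have
\begin{align}
S_b=\frac1{2\lambda}\int\Big\{&\tr b^Tv(\partial_xv^T)v+\tr bb^T\nonumber\\
&+\tr b^T(1+\tfrac12vv^T)\,b\,(1+\tfrac12v^Tv)-\tr(bw^T)^2\Big\}.
\label{Sb}
\end{align}
The ratio $D/D_0$ is the $b^2$ term of $-\ln\langle e^{-S_b}\rangle$ divided by
its value $\lambda^{-1}\int\tr bb^T$ at $v=0$.

The diagrams obey simple rules. A propagator is a link with one retarded and one
advanced edge, and every closed index line gives a factor $n\to0$. In a surviving
diagram, therefore, one retarded and one advanced line run from one $b$ to the
other, and each passes once along every link. We number the links in the order in
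which the retarded line meets them. A diagram is then labeled by the order on the
advanced line, with a bar for a link passed in the opposite direction.

The proper-time representation of Eq.~(\ref{S2}) assigns to each link a duration
$s$ and a factor $2\lambda e^{-(k^2+\Omega)s}$. Since $e^{is{\cal E}}$ shifts the
time by $\pm s$, the value of $\hat t$ on a line is the duration accumulated
along that line, up to a common sign and origin. The last term of Eq.~(\ref{S2})
gives a weight $e^{-F}$, where $F$ is $\kappa_0$ times the squared time
difference between the two edges, integrated along all links. We choose the unit
of time so that $\kappa_0=3$. A link which the two lines enter at times $t_R$ and
$t_A$ then contributes to $F$
\begin{equation}
3s(t_R-t_A)^2\quad\text{if unbarred},\qquad
3s(t_R-t_A)^2+s^3\quad\text{if barred}.
\label{rule}
\end{equation}

%*******************************************************************************
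%     Results
%*******************************************************************************
At one loop only the diagram $(\bar1)$ survives. It comes from the last term of
Eq.~(\ref{Sb}), and for $\Omega\to0$ it gives $D/D_0=1-X$ with
\begin{equation}
X=\lambda\int_0^\infty\frac{ds\,e^{-s^3}}{(4\pi s)^{d/2}}
=\frac{\lambda}{(4\pi)^{d/2}}\frac{\Gamma(1+\epsilon/3)}{\epsilon}.
\label{X}
\end{equation}
This is Golubentsev's result, with $\tau_\phi=(3/\kappa_0)^{1/3}$, and it leads
to $A=2/3\pi$.

We also need the one-loop self-energy of a diffuson with momentum $q$ and time
difference $\eta$ between its edges. In the first vertex of Eq.~(\ref{S4}),
contracting adjacent legs closes an index line, so only the two contractions of
opposite legs count. If the contracted link has momentum $p$ and duration $s$,
the vertex equals $-p^2-q^2+\kappa_0[\eta^2+(\eta-s)(\eta+s)]$. The second vertex
contributes through the four contractions between its two traces. Hence
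\begin{equation}
\Sigma=\lambda\int_p\int_0^\infty ds\,e^{-(p^2+\Omega+\kappa_0\eta^2)s}
\left\{\tfrac12\left[-p^2-q^2+\kappa_0(2\eta^2-s^2)\right]e^{-\kappa_0s^3/3}
+\chi\kappa_0\eta^2\right\}.
\end{equation}
An integration by parts in $s$ turns the square bracket into
$\Omega-q^2+3\kappa_0\eta^2$. As far as the poles in $\epsilon$ are concerned,
the inverse diffuson is then
\begin{equation}
(1+\tfrac12X)\left\{\Omega+(1-X)q^2+[1+(1+\chi)X]\kappa_0\eta^2\right\}.
\label{oneloop}
\end{equation}
Interference thus lowers the diffusion constant and raises the dephasing rate.

\begin{table}[t]
\caption{Two-loop diagrams for $D/D_0$. The factor in the last column is
multiplied by $\lambda^2e^{-F}\prod_ie^{-(k_i^2+\Omega)s_i}$ and integrated over
durations and loop momenta. Here $T=\sum_is_i$ and $\eta=s_1-s_3$. The link
momenta are independent in (a)--(c), are $q,p,q$ in (d) and (e), and sum to zero
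in (f) and (g). Row (g) includes its mirror image.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{clll}
&Advanced line&$F$&Factor\\ \hline
(a)&$(\bar1,\bar2)$&$s_1^3+s_2^3$&$\frac12$\\
(b)&$(2,1)$&$3s_1s_2T$&$\frac12$\\
(c)&$(2,\bar1)$&$T^3-s_2^3$&$-\frac12$\\
(d)&$(\bar3,2,\bar1)$&$T^3-s_2^3$&$\frac12[-p^2-q^2+3(2\eta^2-s_2^2)]$\\
(e)&$(\bar3,\bar2,\bar1)$&$T^3$&$3\chi(\eta^2-s_2^2)$\\
(f)&$(3,2,1)$&$F_f=3(s_1+s_2)(s_2+s_3)(s_3+s_1)$&$-k_{2x}^2$\\
(g)&$(3,\bar1,\bar2)$&$F_g=3s_3(s_1+s_2)T+s_1^3+s_2^3$&$-2k_{1x}k_{2x}$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{table} lists all the two-loop diagrams, with $F$ from
Eq.~(\ref{rule}). Diagrams (a) and (b) are the two surviving pairings in
$\frac18\tr b^Tvv^Tbv^Tv$. Diagram (c) is the single surviving pairing in
$-\frac18\tr bv^Tvv^Tbv^T$, which comes from the cubic term of $w$. Diagrams (d)
and (e) insert the two vertices of Eq.~(\ref{S4}) into $(\bar1)$, with the same
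combinatorial factors as in $\Sigma$. In (e) the two traces supply the time
differences $\eta-s_2$ and $\eta+s_2$. Diagrams (f) and (g) come from the square
of the first term of Eq.~(\ref{Sb}). Three of its six pairings join the two first
legs or the two third legs, and so contain a closed line. The others are (f), (g)
and the mirror image of (g).

In (a)--(c) we put $x=s_1$ and $s=s_2$. In (d) and (e) we put $x=s_1+s_3$ and
$s=s_2$, and integrate over $\eta$. This gives a factor $x$ and replaces $\eta^2$
by $x^2/3$. In (d), $-q^2$ and $-p^2$ act as $\partial_x$ and $\partial_s$ on
$(xs)^{-d/2}$. Integration by parts, whose boundary terms vanish by continuation
in $d$, turns the factor of (d) into $\Omega x-\frac12+x^2(4x+6s)$.

In (f) and (g) the Gaussian integral over momenta gives $(4\pi)^{-d}U^{-d/2}$,
where $U=s_1s_2+s_2s_3+s_3s_1$. The averages of $k_{2x}^2$ and $k_{1x}k_{2x}$ are
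$(s_1+s_3)/2U$ and $-s_3/2U$. Using the symmetry of $F_f$, we find the two-loop
correction $\lambda^2(4\pi)^{-d}(I_1+I_2)$, with
\begin{align}
I_1=\int_0^\infty dx\,ds\,(xs)^{\epsilon-1}e^{-\Omega T}\Big\{&
\tfrac12e^{-x^3-s^3}+\tfrac12e^{-3xsT}
+\left[\Omega x-1+x^2(4x+6s)\right]e^{s^3-T^3}\nonumber\\
&+\chi\,x(x^2-3s^2)e^{-T^3}\Big\},\label{I1}\\
I_2=\int_0^\infty d^3s\,s_3U^{\epsilon-2}e^{-\Omega T}\big(&e^{-F_g}-e^{-F_f}\big).
\label{I2}
\end{align}

The static limit provides two checks. Without the cubic polynomials, $I_2$
vanishes and only the term $\Omega x$ remains in $I_1$. The correction is then
$\epsilon X^2$, with $X$ the static one-loop integral, which agrees with the
absence of a two-loop term in the orthogonal $\beta$ function. The unbarred
diagrams (b) and (f) alone give $(\frac12-\frac1d)X^2$ plus a finite term, which
reproduces the two-loop $\beta$ function of the unitary class~\cite{beta}.

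The limit $\Omega\to0$ needs care, because an unbarred link can last much longer
than $\tau_\phi$ if the other links are very short. In $I_1$ the two ends of the
term $\frac12e^{-3xsT}$ together give $e^{-3xT^2}$, with $x$ the short duration.
This cancels against the term $-e^{s^3-T^3}$. In $I_2$ the two exponentials
cancel for $s_3\to T$, since $F_g/F_f=1+O((s_1+s_2)^2/T^2)$. The remaining
contribution of these regions at fixed $T$ is $O(T^{-4})$, uniformly for small
$\epsilon$. We may therefore set $\Omega=0$ before expanding in $\epsilon$.

We now put $s=Tz$ and $x=T(1-z)$, and integrate over $T$. All results are
expressed in units of $\Gamma(1+\epsilon/3)^2$, up to $O(\epsilon)$, by means of
$\Gamma(1+2\epsilon/3)/\Gamma(1+\epsilon/3)^2=1+\pi^2\epsilon^2/54+O(\epsilon^3)$.
With $\alpha=3^{-2\epsilon/3}$, the first two terms of $I_1$ are exactly
\begin{equation}
\frac1{2\epsilon^2}+\frac{3\alpha}{2\epsilon^2}.
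\label{p1}
\end{equation}
The term $-e^{s^3-T^3}$ equals $-\Gamma(1+2\epsilon/3)M/2\epsilon$. Writing
$P=1+z+z^2$ and using $1/z(1-z)=1/z+1/(1-z)$, we have
\begin{align}
M&=\int_0^1dz\,z^{\epsilon-1}(1-z)^{\epsilon/3-1}P^{-2\epsilon/3}\nonumber\\
&=\frac{1+3\alpha}{\epsilon}+\epsilon\int_0^1dz\left[
\frac{\ln(1-z)-2\ln P}{3z}+\frac{3\ln z-2\ln(P/3)}{3(1-z)}\right]+O(\epsilon^2).
\end{align}
Here $\int_0^1dz\,\ln(1-z)/z=-\pi^2/6$ and $\int_0^1dz\,\ln P/z=\pi^2/9$. The
reflection formula for the dilogarithm gives
\begin{equation}
\int_0^1dz\,\frac{\ln(P/3)}{1-z}
=-2\,{\rm Re\,Li}_2\!\left(\frac{e^{i\pi/6}}{\sqrt3}\right)
=\frac{\ln^23}{4}-\frac{5\pi^2}{36}.
\end{equation}
The coefficient of $\epsilon$ in $M$ is thus $-11\pi^2/54-\frac16\ln^23$, and
this term of $I_1$ becomes
\begin{equation}
-\frac{1+3\alpha}{2\epsilon^2}+\frac{7\pi^2}{108}+\frac{\ln^23}{12}.
\label{p2}
\end{equation}
The two terms of $I_1$ with cubic prefactors give
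\begin{equation}
\frac13\int_0^1dz\,z^{\epsilon-1}\left[\frac{4+2z}{P}+\chi(1-2z-2z^2)\right]
=\frac{4+\chi}{3\epsilon}-\frac23\ln3-\chi .
\label{p3}
\end{equation}

In $I_2$ the integration over the overall scale gives
$\frac13\Gamma(2\epsilon/3)(F_g^{-2\epsilon/3}-F_f^{-2\epsilon/3})
\to-\frac13\ln(F_g/F_f)$. The remaining integral is scale invariant, so we may
fix $s_3=1$. Then $I_2=-K/3$, with the convergent integral
\begin{equation}
K=\int_0^\infty\!\!\int_0^\infty\frac{dx\,dy}{(x+y+xy)^2}
\ln\left[1+\frac{x^2-4xy+y^2}{3(1+x)(1+y)}\right]\approx0.38 .
\label{K}
\end{equation}
The decimal value is a hand quadrature~\cite{note}. The double poles cancel in
the sum of Eqs.~(\ref{p1}), (\ref{p2}) and (\ref{p3}), and we arrive at
\begin{align}
\frac D{D_0}&=1-X+\left[\frac{4+\chi}{3}\,\epsilon+(c+1-\chi)\,\epsilon^2
+O(\epsilon^3)\right]X^2,\label{twoloop}\\
c&=\frac{7\pi^2}{108}+\frac{\ln^23}{12}-\frac23\ln3-1-\frac K3\approx-1.12 .
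\label{c}
\end{align}

Next we renormalize at a length $L$, with the units restored. Let $\bar D$ and
$\bar\kappa$ be the minimally subtracted parameters, and let
$a=\lambda L^{2\epsilon}/(4\pi)^{d/2}\bar D$. In two dimensions $a=1/\bar G$,
where $\bar G=4\pi^2\nu\bar D$. Equation~(\ref{oneloop}) requires
$D_0=\bar D(1+a/\epsilon)$ and $\kappa_0=\bar\kappa[1-(1+\chi)a/\epsilon]$. We
define $\ell$ by
\begin{equation}
e^{\epsilon\ell}=\Gamma(1+\epsilon/3)
\left[\bar D(3/\bar\kappa)^{1/3}/L^2\right]^\epsilon .
\label{ell}
\end{equation}
Since $D_0X\propto D_0^\epsilon\kappa_0^{-\epsilon/3}$, we have
$D_0X=\bar D(a/\epsilon)e^{\epsilon\ell}[1+\frac13(4+\chi)a]$ to this order. The
extra pole cancels that of Eq.~(\ref{twoloop}), which is an independent check on
the two-loop calculation. For $\epsilon\to0$,
\begin{equation}
G=\bar G-\ell+\frac1{\bar G}\left(\frac{4+\chi}3\,\ell+c+1-\chi\right)
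+O(\bar G^{-2}).
\label{finite}
\end{equation}

The logarithms of all orders can be summed with the static renormalization group.
The perturbations in Eq.~(\ref{action}) contain no gradients, so their
ultraviolet divergences are those of single insertions of local
operators~\cite{brezin}. These hold for arbitrary matrices ${\cal E}$ and
$\hat t$, whether or not they commute. Operators linear in $Q$ are not
renormalized for $n\to0$. The totally symmetric operator ${\cal O}$ is the one
that measures the fourth moment of the wave functions, and it is renormalized
multiplicatively~\cite{wegner80,hof}. Hence $\bar\kappa=\omega^2Z(L)$, with
$d\ln Z/d\ln L=-\Delta_2(\bar G)$. In minimal subtraction the $\beta$ function
has no two- or three-loop term~\cite{beta,evers}, and $\Delta_2$ has no two-loop
term~\cite{hof}:
\begin{equation}
\frac{d\bar G}{d\ln L}=-2+O(\bar G^{-3}),\qquad
\Delta_2=-\frac4{\bar G}+O(\bar G^{-3}).
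\label{rg}
\end{equation}
The leading terms agree with Eq.~(\ref{oneloop}).

We choose $L$ so that $\ell=0$, which defines the dephasing length $L_\phi$. In
$d$ dimensions $\bar D\propto\bar GL^{2-d}$, and Eq.~(\ref{ell}) gives
\begin{equation}
\frac23\frac{d\ln\omega}{d\ln L_\phi}
=-d+\frac{d\ln\bar G}{d\ln L}+\frac{\Delta_2}3 .
\label{flow}
\end{equation}
For $d=2$, Eqs.~(\ref{rg}) and (\ref{flow}) yield
$\frac23\,d\ln\omega/d\bar G=1+5/(3\bar G)+O(\bar G^{-3})$. At $\ell=0$ and
$\chi=1$, Eq.~(\ref{finite}) reads $G=\bar G+c/\bar G+O(\bar G^{-2})$.
Integrating and eliminating $\bar G$, we obtain the main result,
\begin{equation}
\frac23\ln\frac\omega{\omega_*}=G+\frac53\ln G-\frac cG+O(G^{-2}).
\label{main}
\end{equation}
The disorder strength and the Fermi energy enter only through the constant
$\omega_*$. The slope is free even of this constant:
\begin{equation}
A\equiv\frac h{e^2}\frac{d\sigma}{d\ln\omega}
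=\frac2{3\pi}\left[1+\frac5{3G}+\frac c{G^2}+O(G^{-3})\right]^{-1}.
\label{slope}
\end{equation}
These formulas require $G\gg1$, but $G$ may be far below its Drude value.

The other two Wigner-Dyson classes follow in the same way. With strong spin-orbit
scattering only the spin-singlet part of $Q$ is soft. The spin trace halves
$\lambda$ and doubles $\chi$, and the symplectic transposition changes the sign
of both~\cite{duality}. Equations~(\ref{twoloop}) and (\ref{finite}) then apply
with $G\to-2G$, $\bar G\to-2\bar G$ and $\chi=-2$. The renormalization group
functions are $d\bar G/d\ln L=1$ and $\Delta_2=-1/\bar G$, both up to
$O(\bar G^{-3})$~\cite{beta,hof}. We find
\begin{equation}
\frac23\ln\frac\omega{\omega_*}=-2G+\frac23\ln G+\frac{c+3}{2G}+O(G^{-2})
\qquad\text{(symplectic)}.
\label{symp}
\end{equation}

A static orbital magnetic field removes the one-loop correction once $L_\phi$
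exceeds the magnetic length, so that $G=\bar G+O(1/\bar G)$ at $\ell=0$. The
known functions are $d\bar G/d\ln L=-2/\bar G-6/\bar G^3+O(\bar G^{-5})$ and
$\Delta_2=-2/\bar G+O(\bar G^{-3})$~\cite{beta,hof,evers}.
Equation~(\ref{flow}) gives
$\frac23\,d\ln\omega/d\bar G=\bar G+\frac13-2/\bar G+O(\bar G^{-2})$, and hence
\begin{equation}
\frac23\ln\frac\omega{\omega_*}=\frac12G^2+\frac13G-2\ln G+O(G^{-1})
\qquad\text{(unitary)}.
\label{unit}
\end{equation}
The finite two-loop term only shifts $\omega_*$ in this case.

%*******************************************************************************
%     Discussions & Conclusion
%*******************************************************************************
The coefficient $5/3$ in Eq.~(\ref{main}) is a sum $1+2/3$. The first part
reflects the decrease of $D$ in the relation $L_\phi^2\sim D\tau_\phi$. The
second arises because states close in energy are large on the same sites. This
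enhances the matrix elements of the moving potential and makes
$\bar\kappa\propto\omega^2/G^2$. It is missed whenever the lowest-order
$\tau_\phi$ is inserted into a static formula. Together the two parts give
$\omega\propto G^{5/2}e^{3G/2}$ for large $G$, in place of
$\omega\propto e^{3G/2}$.

At an Anderson transition the same mechanism changes the exponent itself. At a
fixed point $d\ln\bar G/d\ln L=0$ and $\Delta_2=D_2-d$, where $D_2$ is the
correlation dimension of the critical states. Equation~(\ref{flow}) then gives
\begin{equation}
L_\phi\propto\omega^{-2/(4d-D_2)},\qquad
\sigma\propto\omega^{2(d-2)/(4d-D_2)} .
\label{critical}
\end{equation}
This is controlled for $d$ slightly above two, and otherwise rests on the usual
scaling hypothesis. For the three-dimensional orthogonal transition,
$D_2\approx1.3$~\cite{evers} gives $\sigma\propto\omega^{0.19}$, whereas
$\tau_\phi\propto\omega^{-2/3}$ would give $\omega^{2/9}$.

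The published simulations do not confirm the correction in Eq.~(\ref{slope}).
The values quoted in Ref.~\cite{nok} for $W/V=4\sqrt2$ and $\omega=10^{-3}V$
correspond to $G\approx7$. There Eq.~(\ref{slope}) gives $A\approx0.18$, while
the fitted slope is $0.214$. Those runs last longer than $1/\omega$ for
$\omega\ge10^{-3}V$, and the Born estimate of $\tau_\phi/\tau$ is only about $40$
at $\omega=10^{-2}V$. Heating and the neglected powers of $\tau/\tau_\phi$ may
therefore matter, but we have not shown that they account for the difference. A
direct test would measure $A$ against $G$ at lower frequencies, within the window
(\ref{window}).

Our derivation is perturbative and is not a mathematical theorem about the
lattice model. The remainders in Eqs.~(\ref{main})--(\ref{unit}) give the order
of the first omitted loop. They presuppose that the limit $\Omega\to0$ is finite
at higher orders, as we have shown it to be at two loops. We have not addressed
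times much longer than the period.

To conclude, we have obtained the two-loop conductivity of electrons in slowly
varying random potentials, together with the renormalization of their dephasing
rate. The law $\frac2{3\pi}\frac{e^2}h\ln\omega$ is the first term of the
expansion (\ref{main}), whose next two terms are also universal. At fixed
frequency the slope does depend on the disorder, but only through the
conductivity itself.

%*******************************************************************************
%     References
%*******************************************************************************
\begin{thebibliography}{99}
\bibitem{note} Put $x,y=\rho(1\pm\xi)/2$ and $m=(1-\xi^2)/4$, factorize the
numerator and denominator in the logarithm, and use
$f(k)\equiv\int_0^\infty dz\,\ln(1+kz)/[z(1+z)^2]
=\pi^2/6-{\rm Li}_2(1-k)-k\ln k/(k-1)$. The denominator contributes
$-2\int_0^1f(1/z)\,dz=-\pi^2/3$, so that
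$K=\int_0^1d\xi\sum_\pm f\big((1\pm\sqrt{2/3-\xi^2})/2m\big)-\pi^2/3$.
Subtract from the integrand $\ln^2m+(2+\ln3)\ln m$, whose integral is $-1.487$.
At $\xi=\sin(j\pi/12)$, $j=0,\dots,6$, the remainder is $4.288$, $4.431$,
$4.845$, $5.495$, $6.313$, $7.165$ and $7.706$. The trapezoidal rule in the
angle, with its first end correction, gives $5.154$ for its integral, whence
$K\approx0.377$.
\end{thebibliography}

\end{document}
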